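\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\title{A short derivation of the nonlinear bending--torsion model\\
for a junction of elastic rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tamba\v{c}a and Vel\v{c}i\'{c} proved that almost minimizers of the
three-dimensional nonlinear elastic energy of a junction of thin rods converge
to minimizers of a one-dimensional bending--torsion model with a rigid joint.
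We give a short proof of their theorem in full generality. It rests on two
identities for the scaled deviation of a deformation from its cross-sectional
mean. These give the compactness of the rotations, the regularity of their
limit, its continuity at the junction and the form of the limit strain. The
approximating rotations are never compared on neighboring cells and never
smoothed, and no convergence theorem for a single rod is quoted.
\end{abstract}

\section{Introduction}

Frames, lattices and stents consist of slender elastic bars welded together at
their ends. Such a structure is computed with a one-dimensional rod model on
each bar, so one has to know how these models are coupled where the bars meet.
The question is local, and we consider a single junction.

Let $n$ straight rods of thickness $h$ issue from a junction region of size
$h$, and let the elastic energy be of order $h^4$, which is the order of
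bending and torsion. Mechanics suggests that at the junction
\begin{itemize}
\item[1)] the contact forces are in balance,
\item[2)] the contact couples are in balance,
\item[3)] the cross-sections of all rods undergo the same rotation,
\item[4)] the middle curves stay attached to one another.
\end{itemize}
Tamba\v{c}a and Vel\v{c}i\'{c} derived these conditions from nonlinear
elasticity. Their main result \cite[Theorem 5.1]{TV} states that almost
minimizers of the pure traction problem converge to minimizers of a
one-dimensional energy under the constraints 3) and 4). Conditions 1) and 2)
then belong to the equilibrium equations of that energy. The purpose of this
paper is to give a simpler proof of this result.

The derivations known to us all start by applying the rigidity theorem of
Friesecke, James and M\"uller \cite{FJM} on cells of size $h$. This writes the
scaled deformation gradient as $R^h(\Id+hG^h)$, where $R^h$ is a piecewise
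constant rotation field and $G^h$ is bounded in $L^2$. Much of the remaining
work concerns the jumps of $R^h$. In \cite{MM1,TV} they are estimated by using
rigidity again on overlapping cells. The estimates are iterated, and one
concludes by the Fr\'echet--Kolmogorov criterion and difference quotients. In
\cite{MM2,Sc} the field is also mollified and projected back to $\SO(3)$.
Blanchard and Griso construct a $W^{1,2}$ rotation field on each rod
\cite{BG1} and join it to the rotation of the junction by interpolation in
$\SO(3)$ \cite{BG2}. After that the limit strain has to be identified. In
\cite{TV} this part is supplied by the $\Gamma$-convergence theorem of Mora and
M\"uller \cite{MM1} for one rod.

Our point is that the jumps need not be examined at all. Let $u^h$ be the
deformation of a rod rescaled to unit thickness, let $\av{\cdot}$ be the mean
over the cross-section, and let $\bar x=(0,x_2,x_3)$. Then
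$w^h=(u^h-\av{u^h})/h$ satisfies
\[
w^h=R^h\bar x+O(h),\qquad \partial_1w^h=R^h\big(G^h-\av{G^h}\big)e_1 .
\]
By the first identity $w^h$ determines $R^h$ up to $O(h)$ in $L^2$. By the
second, its derivative along the rod is bounded. So the deformation itself
already provides a regularization of $R^h$. Its first moments converge
uniformly up to the junction, which gives compactness, the $W^{1,2}$ regularity
of the limit and condition 3). The limit of the second identity is the formula
for the strain. This is Theorem~\ref{t:comp}. The lower bound in
Proposition~\ref{p:gamma} follows in a few lines. For the upper bound we
approximate the curvature rather than the rotation, so that the test
deformations are rigid near the junction and need no correctors there. In the
proof of the main result, Theorem~\ref{t:main}, all loads are handled by one
estimate. Apart from textbook facts on Sobolev spaces we use only the rigidity
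theorem, which \cite{TV} also quotes, and we use it in one step.

Several ingredients are borrowed. The cellwise use of rigidity, the truncated
Taylor expansion and the ansatz for the upper bound come from \cite{FJM,MM1}.
Those papers identify the strain, once compactness is known, by differentiating
transversal difference quotients of the deformation; our second identity is an
averaged form of that device. One moment of $w^h$, the twist, is bounded in
$W^{1,2}$ in a similar way in \cite{MM2,Sc}, for smaller energies and after the
rotations have been smoothed. What we have not seen elsewhere is the use of
$w^h$ in place of the whole analysis of the rotation field. Deformations that
are rigid near a junction appear in \cite{BG2}, where rods with circular
cross-sections are treated. The description of a rod by its curvature is
classical; see \cite{NR} for a recent use. For junctions of rods in linearized
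elasticity see Le Dret \cite{LD} and Griso \cite{Gr}, and for the wider
literature on junctions see \cite{TV}.

\section{Setting up the problem}

We work in the setting of \cite{TV}. Throughout, $h>0$ is small, $C$ denotes
constants independent of $h$, and domains are open and connected. Matrices
carry the Frobenius norm, and $(b_1\,|\,b_2\,|\,b_3)$ is the matrix with
columns $b_1,b_2,b_3$.

For $i=1,\dots,n$ let $L_i>0$, let $Q_i\in\SO(3)$, and let $S_i\subset\R^2$ be
a bounded Lipschitz domain. On the $i$-th rod, $\av{\cdot}$ denotes the mean
over $(x_2,x_3)\in S_i$. The coordinates are chosen so that
\begin{equation}\label{center}
\av{x_2}=\av{x_3}=\av{x_2x_3}=0 .
\end{equation}
Given a bounded domain $T\subset\R^3$, the body is
\[
\Omega^h=hT\cup\bigcup_{i=1}^n Q_i\big((h,L_i)\times hS_i\big),
\]
where the interface is included if a rod is attached along its base. It is
assumed to be a Lipschitz domain and, as is implicit in \cite{TV}, different
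rods meet only within distance $O(h)$ of the origin. Fix $a\ge2$ so large that
cutting every rod at $x_1=ah$ splits $\Omega^h$ into $n$ separate \emph{free
cylinders} $Q_i([ah,L_i)\times hS_i)$ and a \emph{core} $hK$. The set $K$
consists of $T$ and the stubs $Q_i((1,a)\times S_i)$. It is a bounded Lipschitz
domain independent of $h$.

The elastic energy of $v\in W^{1,2}(\Omega^h;\R^3)$ is
$E^h(v)=\int_{\Omega^h}W(\nabla v)\,dx$. The density
$W:\R^{3\times3}\to[0,+\infty]$ has the following properties:
\begin{itemize}
\item it is continuous, and of class $C^2$ near $\SO(3)$;
\item $W(RF)=W(F)$ for all $R\in\SO(3)$ and all $F$;
\item $W=0$ on $\SO(3)$, and $W\ge C_W\dist^2(\cdot,\SO(3))$ with $C_W>0$.
\end{itemize}
Put $W_i(F)=W(FQ_i^T)$ and $q_3^i(G)=D^2W_i(\Id)(G,G)$. The function $W_i$ is
frame indifferent and is minimal at $\Id$. Hence $q_3^i\ge0$ and
\begin{equation}\label{taylor}
W_i\big(R(\Id+G)\big)=W_i(\Id+G)=\tfrac12q_3^i(G)+o(|G|^2)
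\quad\text{as }G\to0,\qquad R\in\SO(3).
\end{equation}

The limit configurations form the set $\cA$ of all
$(y,R)=(y_i,R_i)_{i=1}^n$ with $y_i\in W^{2,2}((0,L_i);\R^3)$ and
$R_i\in W^{1,2}((0,L_i);\SO(3))$ such that
\[
y_i'=R_ie_1,\qquad y_1(0)=\dots=y_n(0),\qquad
R_1(0)Q_1^T=\dots=R_n(0)Q_n^T .
\]
In the notation of \cite{TV}, $R_i=(y_i'\,|\,d_i^2\,|\,d_i^3)$. The limit
elastic energy is
\[
I(y,R)=\sum_{i=1}^n\frac12\int_0^{L_i}q_2^i(R_i^TR_i')\,dx_1,\qquad
q_2^i(A)=\inf_{\alpha\in W^{1,2}(S_i;\R^3)}
\int_{S_i}q_3^i(A\bar x\,|\,\partial_2\alpha\,|\,\partial_3\alpha).
\]
The infimum is attained \cite{MM1}, but we do not need this. The number
$q_2^i(A)$ is the squared distance of $(A\bar x\,|\,0\,|\,0)$ from a fixed
linear subspace with respect to a positive semidefinite scalar product. So
$q_2^i$ is a nonnegative quadratic form.

To rescale the rods, put
\[
Z_i=(0,L_i)\times S_i,\qquad Z_i^h=(h,L_i)\times S_i,\qquad
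\Phi_i^h(x)=Q_i(x_1e_1+h\bar x).
\]
For $v$ defined on $\Omega^h$ we write $v_i=v\circ\Phi_i^h$. With
$\nabla_h=(\partial_1\,|\,\frac1h\partial_2\,|\,\frac1h\partial_3)$ we have, on
$Z_i^h$,
\[
\nabla_hv_i=(\nabla v\circ\Phi_i^h)Q_i,\qquad
W(\nabla v\circ\Phi^h_i)=W_i(\nabla_hv_i),\qquad \det\nabla\Phi_i^h=h^2 .
\]
\emph{Functions on $Z_i^h$ are extended to $Z_i$ by even reflection in the
plane $x_1=h$.} This preserves $W^{1,2}$ and at most doubles the squared $L^2$
norms of a function and of its derivatives.

For $y^h\in W^{1,2}(\Omega^h;\R^3)$ and $(y,R)\in\cA$ we write $y^h\to(y,R)$
for the convergence used in \cite{TV}, namely
\begin{equation}\label{conv}
\frac1{h^2}\sum_{i=1}^n
\big\|y^h\circ Q_i-(y_i+R_i\bar x)\big\|^2_{W^{1,2}((h,L_i)\times hS_i)}\to0 .
\end{equation}
After the change of variables, the contribution of the $i$-th rod is
\[
\|y_i^h-y_i-hR_i\bar x\|^2_{L^2(Z_i^h)}
+\|\nabla_hy_i^h-R_i-h(R_i'\bar x\,|\,0\,|\,0)\|^2_{L^2(Z_i^h)} .
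\]
Hence \eqref{conv} is equivalent to
\begin{equation}\label{conv2}
\sum_{i=1}^n\Big(\|y_i^h-y_i\|_{L^2(Z_i^h)}
+\|\nabla_hy_i^h-R_i\|_{L^2(Z_i^h)}\Big)\to0 .
\end{equation}
In that case $y_i^h$ is bounded in $W^{1,2}(Z_i)$, and so it converges weakly
to $y_i$ in this space.

We use the following result \cite[Theorem 3.1]{FJM}.

\begin{theorem}[geometric rigidity]\label{t:rig}
For each bounded Lipschitz domain $U\subset\R^3$ there is a constant $C(U)$
such that
\[
\min_{R\in\SO(3)}\|\nabla v-R\|_{L^2(U)}
\le C(U)\,\|\dist(\nabla v,\SO(3))\|_{L^2(U)}
\qquad\text{for all }v\in W^{1,2}(U;\R^3).
\]
\end{theorem}

By a change of variables, the same constant serves for all translates and
dilates of $U$.

\section{Compactness}

For $v\in W^{1,2}(\Omega^h;\R^3)$ let $c(v)$ be the mean of $v$ over $hK$, and
put
\[
N(v)=\frac1h\|\nabla v\|_{L^2(\Omega^h)},\qquad
\|v\|_{\rm core}=\|v\|_{L^2(hK)}+h^{1/2}\|v\|_{L^2(\partial(hK))}.
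\]
Since $|F|\le\sqrt3+\dist(F,\SO(3))$ and $|\Omega^h|\le Ch^2$, we have
\begin{equation}\label{NE}
N(v)\le C\big(1+h^{-1}E^h(v)^{1/2}\big).
\end{equation}
We first record the Poincar\'e inequality for the structure.

\begin{lemma}\label{l:poinc}
There is a constant $C$ such that, for all $v\in W^{1,2}(\Omega^h;\R^3)$ and
all $i$,
\begin{align}
\|v-c(v)\|_{\rm core}&\le Ch^2N(v),\label{P1}\\
\Big|\fint_h^{2h}\av{v_i}\,dx_1-c(v)\Big|&\le Ch^{1/2}N(v),\label{P2}\\
\|v_i-c(v)\|_{W^{1,2}(Z_i)}&\le CN(v).\label{P3}
\end{align}
\end{lemma}

\begin{proof}
The Poincar\'e and trace inequalities on $K$, scaled by $h$, give
$\|v-c(v)\|_{\rm core}\le Ch\|\nabla v\|_{L^2(hK)}$, and hence \eqref{P1}. The
integral in \eqref{P2} is the mean of $v$ over a subset of $hK$ of volume
$h^3|S_i|$, so \eqref{P2} follows by the Cauchy--Schwarz inequality. Finally,
$\|\nabla v_i\|_{L^2(Z_i)}\le\sqrt2N(v)$. This bounds $\av{v_i}'$ in $L^2$, and
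so $\sup|\av{v_i}-c(v)|\le CN(v)$ by \eqref{P2}. By the Poincar\'e inequality
on $S_i$ it also gives $\|v_i-\av{v_i}\|_{L^2(Z_i)}\le CN(v)$. This proves
\eqref{P3}.
\end{proof}

The next theorem contains the main argument.

\begin{theorem}\label{t:comp}
Let $h\to0$ along a sequence. Suppose that $E^h(y^h)\le Ch^4$ and that
$\av{y_1^h}(L_1)$ is bounded. Then $y^h\to(y,R)$ along a subsequence, for some
$(y,R)\in\cA$. Moreover, for each $i$ there are $R_i^h:(0,L_i)\to\SO(3)$ and
$G_i^h\wto G_i$ in $L^2(Z_i;\R^{3\times3})$ such that
\begin{gather}
\nabla_hy_i^h=R_i^h(\Id+hG_i^h)\quad\text{on }Z_i^h,\label{RG}\\
G_i-\av{G_i}=(R_i^TR_i'\bar x\,|\,\partial_2\alpha_i\,|\,\partial_3\alpha_i)
\quad\text{for some }\alpha_i\in L^2\big(0,L_i;W^{1,2}(S_i;\R^3)\big).
\label{strain}
\end{gather}
\end{theorem}

\begin{proof}
We pass to subsequences without relabeling.

\smallskip\noindent
STEP 1 (rigidity): Cover each free cylinder by consecutive cells
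$Q_i((s,s+h)\times hS_i)$, moving the last one back so that it ends at $L_i$.
Apply Theorem~\ref{t:rig} on each cell and on the core $hK$, and let $P^h$ be
the rotation obtained for the core. Put $R_i^h=P^hQ_i$ on $(0,ah)$. For
$x_1>ah$ let $R_i^h(x_1)$ be the rotation of the first cell that contains the
cross-section at $x_1$, multiplied by $Q_i$ on the right. No point lies in more
than two of these sets, so
\[
\|\nabla_hy_i^h-R_i^h\|^2_{L^2(Z_i^h)}\le Ch^{-2}E^h(y^h)\le Ch^2 .
\]
Thus \eqref{RG} defines a bounded sequence $G_i^h$ in $L^2(Z_i)$, and we may
assume $G_i^h\wto G_i$.

\smallskip\noindent
STEP 2 (the identities): Fix $i$, and define $w^h$ and then $\beta^h$ by
\begin{equation}\label{w}
w^h=\frac{y_i^h-\av{y_i^h}}h=R_i^h(\bar x+h\beta^h).
\end{equation}
Note that $w^h\in W^{1,2}(Z_i;\R^3)$. Since $R_i^h$ depends only on $x_1$, the
columns of \eqref{RG} give
\begin{equation}\label{key}
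\partial_1w^h=R_i^h\big(G_i^h-\av{G_i^h}\big)e_1,\qquad
\partial_k\beta^h=G_i^he_k\quad(k=2,3)\qquad\text{on }Z_i^h .
\end{equation}
In the first identity the large term $R_i^he_1/h$ has cancelled against its
mean. As $\av{\beta^h}=0$, the second identity and the Poincar\'e inequality on
$S_i$ bound $\beta^h$ in $L^2(0,L_i;W^{1,2}(S_i))$. We may assume
$\beta^h\wto\beta$ in this space.

\smallskip\noindent
STEP 3 (the limit on one rod): For $k=2,3$ consider the moments
$d_k^h=\av{x_kw^h}/\av{x_k^2}$. By \eqref{center}, \eqref{w} and \eqref{key},
\begin{equation}\label{d}
\|d_k^h-R_i^he_k\|_{L^2(0,L_i)}\le Ch,\qquad \|(d_k^h)'\|_{L^2(0,L_i)}\le C .
\end{equation}
So we may assume that $d_k^h$ converges uniformly on $[0,L_i]$ to some
$d_k\in W^{1,2}$. The first column of a rotation is the cross product of the
other two. Therefore
\[
R_i^h\to R_i:=(d_2\times d_3\,|\,d_2\,|\,d_3)\quad\text{in }L^2(0,L_i),\qquad
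R_i\in W^{1,2}((0,L_i);\SO(3)).
\]
Now \eqref{RG} gives $\|\nabla_hy_i^h-R_i\|_{L^2(Z_i^h)}\to0$, and \eqref{w}
gives $w^h\to R_i\bar x$ in $L^2(Z_i)$. Every compact subset of $Z_i$ lies in
$Z_i^h$ for small $h$, so we can pass to the limit in \eqref{key} in the sense
of distributions on $Z_i$:
\[
R_i'\bar x=R_i\big(G_i-\av{G_i}\big)e_1,\qquad
\partial_k\beta=G_ie_k\quad(k=2,3).
\]
This is \eqref{strain} with $\alpha_i=\beta-\av{G_i}\bar x$.

\smallskip\noindent
STEP 4 (the junction): On $(h,2h)$ we have $R_i^h=P^hQ_i$. Hence \eqref{d} and
the Cauchy--Schwarz inequality give
\[
\Big|\fint_h^{2h}d_k^h\,dx_1-P^hQ_ie_k\Big|\le Ch^{1/2},\qquad k=2,3 .
\]
By uniform convergence the mean tends to $R_i(0)e_k$. Taking the cross product
for the first column, we get $P^hQ_i\to R_i(0)$. So $R_i(0)Q_i^T=\lim P^h$ does
not depend on $i$.

It remains to treat the positions. By \eqref{NE}, $N(y^h)\le C$. By \eqref{P3}
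and the trace theorem, $|\av{y_1^h}(L_1)-c(y^h)|\le C$, so we may assume
$c(y^h)\to y_0$. By \eqref{P3} again, we may assume $y_i^h\wto y_i$ in
$W^{1,2}(Z_i)$. Then $y_i^h\to y_i$ in $L^2(Z_i)$ and
$\av{y_i^h}\to\av{y_i}$ uniformly. Step 3 shows that
$\nabla y_i=(R_ie_1\,|\,0\,|\,0)$, so $y_i$ depends only on $x_1$ and
$y_i'=R_ie_1$. Finally, \eqref{P2} gives $y_i(0)=y_0$ for all $i$. Thus
$(y,R)\in\cA$ and \eqref{conv2} holds.
\end{proof}

\section{$\Gamma$-convergence}

\begin{proposition}\label{p:gamma}
Let $h\to0$ along a sequence, and let $(y,R)\in\cA$.
\begin{itemize}
\item (liminf inequality) If $y^h\to(y,R)$, then
$I(y,R)\le\liminf h^{-4}E^h(y^h)$.
\item (limsup inequality) There are $y^h\to(y,R)$ with
$\limsup h^{-4}E^h(y^h)\le I(y,R)$.
\end{itemize}
\end{proposition}

\begin{proof}
For the liminf inequality we may assume that $h^{-4}E^h(y^h)$ has a finite
limit. Since $y_1^h$ is bounded in $W^{1,2}(Z_1)$, Theorem~\ref{t:comp}
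applies, and the limit it provides is $(y,R)$. Let $\chi_i^h$ be the indicator
function of
\[
\{x\in Z_i:\ x_1>ah,\ |G_i^h(x)|\le h^{-1/2}\}.
\]
Then $\chi_i^h\to1$ in measure, so $\chi_i^hG_i^h\wto G_i$ in $L^2(Z_i)$. By
\eqref{RG} and \eqref{taylor},
\[
\frac{E^h(y^h)}{h^4}\ge\sum_i\frac1{h^2}\int_{Z_i}\chi_i^h\,W_i(\Id+hG_i^h)
=\sum_i\frac12\int_{Z_i}q_3^i(\chi_i^hG_i^h)+o(1).
\]
By weak lower semicontinuity, the limit of the left side is at least
$\sum_i\frac12\int_{Z_i}q_3^i(G_i)$. This is at least $I(y,R)$, because by
\eqref{strain}, for a.e.\ $x_1$,
\[
\int_{S_i}q_3^i(G_i)
=\int_{S_i}q_3^i\big(G_i-\av{G_i}\big)+|S_i|\,q_3^i\big(\av{G_i}\big)
\ge q_2^i(R_i^TR_i').
\]

For the limsup inequality put $A_i=R_i^TR_i'$, and let $y_0=y_i(0)$ and
$P=R_i(0)Q_i^T$ be the common values at the junction. Suppose first that every
$A_i$ is a step function that vanishes near $0$, and let $\varepsilon>0$. On
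each step choose an almost optimal $\alpha$ in the definition of $q_2^i(A_i)$.
Approximate the resulting element of $L^2(0,L_i;W^{1,2}(S_i))$ by a function
$\alpha_i\in C^\infty(\overline{Z_i};\R^3)$ that vanishes near $x_1=0$. In this
way we obtain
\[
\sum_i\frac12\int_{Z_i}q_3^i(B_i)\le I(y,R)+\varepsilon,\qquad
B_i:=(A_i\bar x\,|\,\partial_2\alpha_i\,|\,\partial_3\alpha_i).
\]
Define
\[
y^h(x)=y_0+Px\quad\text{on }hK,\qquad
y_i^h=y_i+hR_i\bar x+h^2R_i\alpha_i\quad\text{on }Z_i^h .
\]
For $x_1$ in a neighborhood of $0$ that does not depend on $h$, the second
formula reads $y_i^h=y_0+P\Phi_i^h$. So for small $h$ the formulas agree where
they meet, and they define $y^h\in W^{1,2}(\Omega^h;\R^3)$ with no energy in
the core. Moreover,
\[
\nabla_hy_i^h
=R_i\big(\Id+hB_i+h^2(A_i\alpha_i+\partial_1\alpha_i\,|\,0\,|\,0)\big),
\]
and all coefficients are bounded. Hence \eqref{conv2} holds, and \eqref{taylor}
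gives $h^{-4}E^h(y^h)\to\sum_i\frac12\int_{Z_i}q_3^i(B_i)$.

In general, approximate $A_i$ in $L^2$ by skew-symmetric step functions
$\tilde A_i$ that vanish near $0$, and solve
\[
\tilde R_i'=\tilde R_i\tilde A_i,\quad\tilde R_i(0)=R_i(0),\qquad
\tilde y_i'=\tilde R_ie_1,\quad\tilde y_i(0)=y_0 .
\]
Then $(\tilde y,\tilde R)\in\cA$ is of the kind just treated. From
$(\tilde R_iR_i^T)'=\tilde R_i(\tilde A_i-A_i)R_i^T$ we get
$\sup|\tilde R_i-R_i|\le\|\tilde A_i-A_i\|_{L^1}$. Thus, as
$\tilde A_i\to A_i$, the pair $(\tilde y,\tilde R)$ tends to $(y,R)$ uniformly
and $I(\tilde y,\tilde R)\to I(y,R)$. So for every $\varepsilon>0$ there are
deformations $y^h$ such that, for all small $h$, the sum in \eqref{conv2} is
less than $\varepsilon$ and $h^{-4}E^h(y^h)\le I(y,R)+\varepsilon$. Letting
$\varepsilon$ tend to $0$ slowly enough with $h$ gives the required sequence.
\end{proof}

\section{Minimization}

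Let $\Gamma_e^h=\bigcup_iQ_i(\{L_i\}\times hS_i)$ be the ends of the rods, and
let $\Gamma_l^h=\partial\Omega^h\setminus\Gamma_e^h$. The body carries dead
loads with densities $h^2f^h$ in $\Omega^h$, $h^3g_l^h$ on $\Gamma_l^h$ and
$h^2g_e^h$ on $\Gamma_e^h$. Its total energy is therefore
\[
J^h(v)=E^h(v)-h^4\ell^h(v),\qquad
\ell^h(v)=\frac1{h^2}\int_{\Omega^h}f^h\cdot v
+\frac1h\int_{\Gamma_l^h}g_l^h\cdot v
+\frac1{h^2}\int_{\Gamma_e^h}g_e^h\cdot v .
\]
The limit loads are $\R^3$-valued functions $f_i\in L^2(Z_i)$,
$g_{li}\in L^2((0,L_i)\times\partial S_i)$ and
$g_{ei}\in L^2(\{L_i\}\times S_i)$. They define the bounded linear functionals
\[
\ell_i(u)=\int_{Z_i}f_i\cdot u+\int_{(0,L_i)\times\partial S_i}g_{li}\cdot u
+\int_{\{L_i\}\times S_i}g_{ei}\cdot u
\]
on $W^{1,2}(Z_i;\R^3)$, and the limit total energy is
$J(y,R)=I(y,R)-\sum_i\ell_i(y_i)$. Translations are fixed by working in
\[
V^h=\{v\in W^{1,2}(\Omega^h;\R^3):\av{v_1}(L_1)=0\},\qquad
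V=\{(y,R)\in\cA:y_1(L_1)=0\}.
\]
The following is \cite[Theorem 5.1]{TV}, with the hypotheses written in the
rescaled variables. The only difference is that convergence of the loads is
required for $x_1>ah$ instead of $x_1>h$.

\begin{theorem}\label{t:main}
Suppose that the loads have zero resultant, that is, $\ell^h$ vanishes on
constants. Suppose also that
\begin{equation}\label{bound}
\|f^h\|_{L^2(\Omega^h)}+h^{1/2}\|g_l^h\|_{L^2(\Gamma_l^h)}
+\|g_e^h\|_{L^2(\Gamma_e^h)}\le Ch
\end{equation}
and that, for every $i$, as $h\to0$,
\begin{equation}\label{loads}
\begin{split}
\|f^h\circ\Phi_i^h-f_i\|_{L^2((ah,L_i)\times S_i)}
&+\|g_l^h\circ\Phi_i^h-g_{li}\|_{L^2((ah,L_i)\times\partial S_i)}\\
&+\|g_e^h\circ\Phi_i^h-g_{ei}\|_{L^2(\{L_i\}\times S_i)}\to0 .
\end{split}
\end{equation}
Then $|\inf_{V^h}J^h|\le Ch^4$. Let $y^h\in V^h$ satisfy
\begin{equation}\label{almost}
J^h(y^h)\le\inf_{V^h}J^h+o(h^4).
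\end{equation}
Then every sequence $h\to0$ has a subsequence along which $y^h$ converges, in
the sense of \eqref{conv}, to some $(y,R)\in V$. This limit minimizes $J$ on
$V$, and
\[
\lim_{h\to0}h^{-4}J^h(y^h)=J(y,R)
\]
for the whole family.
\end{theorem}

\begin{proof}
STEP 1 (the loads and the a priori estimate): For all
$v\in W^{1,2}(\Omega^h;\R^3)$,
\begin{equation}\label{split}
\Big|\ell^h(v)-\sum_i\ell_i(v_i)\Big|
\le\frac Ch\|v\|_{\rm core}+o(1)\sum_i\|v_i\|_{W^{1,2}(Z_i)},
\end{equation}
where $C$ and $o(1)$ do not depend on $v$. Indeed, by \eqref{bound} the first
term on the right bounds the part of $\ell^h(v)$ that comes from $hK$ and from
$\Gamma_l^h\cap\partial(hK)$. After the change of variables $\Phi_i^h$, the
part that comes from the $i$-th free cylinder has the same form as
$\ell_i(v_i)$. Its densities, extended by zero to $x_1<ah$, converge in $L^2$
to those of $\ell_i$ by \eqref{loads}. The trace theorem on $Z_i$ now gives the
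second term.

For a constant $v$ we have $\|v\|_{\rm core}=O(h^{3/2})$, so the right side of
\eqref{split} tends to $0$. Hence $\sum_i\ell_i$ vanishes on constants, as
$\ell^h$ does. We may therefore replace $v$ by $v-c(v)$, and
Lemma~\ref{l:poinc} gives
\begin{equation}\label{work}
\Big|\ell^h(v)-\sum_i\ell_i(v_i)\Big|\le o(1)N(v),\qquad
|\ell^h(v)|\le CN(v).
\end{equation}
If $e=h^{-4}E^h(v)$ is finite, \eqref{NE} and \eqref{work} imply
\[
h^{-4}J^h(v)\ge e-C(1+\sqrt e)\ge\tfrac12e-C .
\]
On the other hand, $V^h$ contains a translate of the identity map, for which
$E^h=0$ and so $J^h\le Ch^4$. This proves $|\inf_{V^h}J^h|\le Ch^4$. Together
with \eqref{almost} it also gives $E^h(y^h)\le Ch^4$.

\smallskip\noindent
STEP 2 (passage to the limit): By Theorem~\ref{t:comp},
$y^h\to(y,R)\in\cA$ along a subsequence. Since
$y_1(L_1)=\lim\av{y_1^h}(L_1)=0$, we have $(y,R)\in V$. Take any
$(\tilde y,\tilde R)\in V$, and let $\tilde y^h\to(\tilde y,\tilde R)$ be given
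by the limsup inequality. Along both sequences $N$ is bounded by \eqref{NE},
and the rescaled deformations converge weakly in $W^{1,2}(Z_i)$. So
\eqref{work} gives
\[
\ell^h(y^h)\to\sum_i\ell_i(y_i),\qquad
\ell^h(\tilde y^h)\to\sum_i\ell_i(\tilde y_i).
\]
Adding a constant does not change $J^h$, so
$\inf_{V^h}J^h\le J^h(\tilde y^h)$. By Proposition~\ref{p:gamma} and
\eqref{almost},
\[
J(y,R)\le\liminf\frac{J^h(y^h)}{h^4}\le\limsup\frac{J^h(y^h)}{h^4}
\le\limsup\frac{J^h(\tilde y^h)}{h^4}\le J(\tilde y,\tilde R).
\]
Thus $(y,R)$ minimizes $J$ on $V$. The choice $(\tilde y,\tilde R)=(y,R)$ shows
that $h^{-4}J^h(y^h)\to\min_VJ$ along the subsequence. This value does not
depend on the sequence we started from, so the energies converge for the whole
family.
\end{proof}

\section{Differential formulation of the model}

The proof of the theorem is complete. To connect it with the four conditions of
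the introduction, we recall the computation in \cite[Section 6]{TV}.
Conditions 3) and 4) are part of the definition of $\cA$. Let the contact force
$p_i(x_1)$ be the resultant of the limit loads on the part of the $i$-th rod
beyond $x_1$. Since $\sum_i\ell_i$ vanishes on constants, $\sum_ip_i(0)=0$,
which is condition 1). Integration by parts then gives
$\sum_i\ell_i(y_i)=\sum_i\int_0^{L_i}p_i\cdot R_ie_1\,dx_1$ on $\cA$.

Write $[s]$ for the matrix of $x\mapsto s\times x$. Let $R_i^TR_i'=[s_i]$, let
$q_2^i([s])=H_is\cdot s$ with $H_i$ symmetric, and let $m_i=R_iH_is_i$ be the
contact couple. At a minimizer, replace $R_i$ by
$e^{\varepsilon[\varphi_i]}R_i$, where the $\varphi_i$ are smooth and have a
common value at $0$. Differentiation at $\varepsilon=0$ gives
\[
\sum_i\int_0^{L_i}
\big(m_i\cdot\varphi_i'-(y_i'\times p_i)\cdot\varphi_i\big)\,dx_1=0 .
\]
Hence $m_i'+y_i'\times p_i=0$ and $m_i(L_i)=0$ on each rod, and
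$\sum_im_i(0)=0$, which is condition 2).

\begin{thebibliography}{99}

\bibitem{BG1} D.~Blanchard and G.~Griso, Decomposition of deformations of thin
rods. Application to nonlinear elasticity, \emph{Anal. Appl.} 7 (2009), 21--71.

\bibitem{BG2} D.~Blanchard and G.~Griso, Asymptotic behavior of structures made
of straight rods, arXiv:1010.3614.

\bibitem{FJM} G.~Friesecke, R.~D.~James and S.~M\"uller, A theorem on geometric
rigidity and the derivation of nonlinear plate theory from three-dimensional
elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{Gr} G.~Griso, Asymptotic behavior of structures made of curved rods,
arXiv:1109.1907.

\bibitem{LD} H.~Le Dret, Modeling of the junction between two rods,
\emph{J. Math. Pures Appl.} 68 (1989), 365--397.

\bibitem{MM1} M.~G.~Mora and S.~M\"uller, Derivation of the nonlinear
bending-torsion theory for inextensible rods by $\Gamma$-convergence,
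\emph{Calc. Var. Partial Differential Equations} 18 (2003), 287--305.

\bibitem{MM2} M.~G.~Mora and S.~M\"uller, A nonlinear model for inextensible
rods as a low energy $\Gamma$-limit of three-dimensional nonlinear elasticity,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004), 271--293.

\bibitem{NR} S.~Neukamm and K.~Richter, Derivation of a bending model for rods
from finite viscoelasticity, arXiv:2611.04584.

\bibitem{Sc} L.~Scardia, Asymptotic models for curved rods derived from
nonlinear elasticity by $\Gamma$-convergence, arXiv:0803.0927.

\bibitem{TV} J.~Tamba\v{c}a and I.~Vel\v{c}i\'{c}, Derivation of the nonlinear
bending--torsion model for a junction of elastic rods, \emph{Proc. Roy. Soc.
Edinburgh Sect. A} 142 (2012), 633--664. Statement numbers refer to
arXiv:1102.2649.

\end{thebibliography}

\end{document}
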